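\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\link}[1]{\xrightarrow{\,#1\,}}

\begin{document}

\title[Topological weak mixing from one corner]{Topological weak mixing of polygonal billiards from one irrational corner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Bobok and Troubetzkoy that the billiard map and the billiard shift of a typical polygon are topologically weakly mixing. The proof uses no periodic orbits. It counts the collisions made near a single corner whose angle is an irrational multiple of $\pi$.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

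A billiard ball in a polygon travels in straight lines and is reflected in each side that it meets. If the polygon is rational, that is, if all its angles are rational multiples of $\pi$, then a trajectory takes finitely many directions and stays on an invariant surface. The motion on this surface is minimal for all but countably many directions \cite{Ke,ZeKa} and uniquely ergodic for almost all of them \cite{KeMaSm}. Arana-Herrera, Chaika and Forni have determined the rational polygons in which the flow is weakly mixing in almost every direction \cite{ArChFo}. Periodic orbits are dense in the phase space of a rational polygon \cite{BoGaKrTr}; this strengthens a theorem that Masur proved using Teichm\"uller theory \cite{Ma}.

Many results on irrational polygons come from approximation by rational ones. They hold for a \emph{typical} polygon, meaning on a dense $G_\delta$ set. In this way Zemlyakov and Katok obtained topological transitivity \cite{ZeKa}, Kerckhoff, Masur and Smillie obtained ergodicity \cite{KeMaSm}, and Chaika and Forni obtained weak mixing of the flow \cite{ChFo}. Recent preprints assert that the flow is ergodic and weakly mixing in every irrational triangle \cite{Op1,Op2}. In general, weak mixing does not pass from a flow to its return map to a cross-section. For the billiard map we have the following result of Bobok and Troubetzkoy \cite{BoTr}.

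\begin{theorem}\label{t1}
Let $k\ge 3$. The billiard map and the billiard shift of a typical $k$-gon are topologically weakly mixing.
\end{theorem}

The argument of \cite{BoTr} combines the density of periodic orbits with a claim that all powers of the directional billiard map are transitive (see Subsection \ref{ss-rat}). The proof given here needs neither. Apart from basic properties of the billiard map, the only result on billiards that it quotes is minimality in rational polygons, which is already used in \cite{ZeKa} to get transitivity.

Here is the idea. A trajectory that just misses a corner follows one ray into the corner and another ray out of it. Linking rays in this way, we can wind around the corner as often as we like. We do this twice, starting from two directions that are mirror images in a side. If the angle is irrational, the two counts of collisions differ by exactly one, and the winding can be stopped at rays that lead to any prescribed open set. A delay of one step, available everywhere, forces weak mixing.

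Several ideas are borrowed. The approximation step is that of \cite{ZeKa}. A delay of one step is the mechanism of Chacon's example \cite{Ch}, and our Lemma \ref{l-chain} is related to the characterization of weak mixing by consecutive return times in \cite{HuYe}. Slices of an invariant subset of a product, which we use to prove that lemma, appear in the work of McMahon \cite{Mc}. The combinatorics at a singularity is a known source of restrictions on the eigenvalues of interval exchanges \cite{Ve,NoRu}; see \cite{BeCeEs} for subshifts. I have not found the argument at an irrational corner in the literature.

Section \ref{s2} contains the definitions and the facts that we quote. In Section \ref{s3} we state and prove the more general form of Theorem \ref{t1} given in \cite{BoTr}. Section \ref{s4} lists two questions.

\section{Definitions and background material}\label{s2}

\subsection{The billiard map}
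Our general reference is \cite{MaTa}. Let $P$ be a simply connected $k$-gon. The phase space $X$ consists of the pairs $(q,\theta)$, where $q\in\partial P$ is not a corner and $\theta\in(-\pi/2,\pi/2)$ is the angle between the outgoing velocity and the inner normal. The \emph{billiard map} $f$ sends a collision to the next one. A trajectory that reaches a corner stops there. The following facts are standard.
\begin{enumerate}[(i)]
\item For each $n\in\Z$, the map $f^n$ is a homeomorphism between two open dense subsets of $X$.
\item The map $f$ preserves the finite measure $\cos\theta\,dq\,d\theta$, which is positive on non-empty open sets.
\item The time reversal $I(q,\theta)=(q,-\theta)$ satisfies $IfI=f^{-1}$.
\end{enumerate}
We write $f^nS$ for the image of the part of $S$ on which $f^n$ is defined. Thus $f^mf^nS\subset f^{m+n}S$, and $f^nS$ is open and non-empty whenever $S$ is. The \emph{orbit} of $x$ is the set of all the points $f^nx$, $n\in\Z$, that are defined. We call $f$ \emph{topologically weakly mixing} if $f\times f$ has a dense forward orbit in $X\times X$.

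\subsection{The billiard shift}
Let $X'$ be the set of points at which every $f^n$, $n\in\Z$, is defined. The code $c(x)\in\{1,\dots,k\}^{\Z}$ of $x\in X'$ is the sequence of sides visited by its orbit. The map $c$ is continuous and $c\circ f=\sigma\circ c$, where $\sigma$ is the left shift. The \emph{billiard shift} is the restriction of $\sigma$ to the closure $\Sigma$ of $c(X')$. It is topologically weakly mixing if $\sigma\times\sigma$ has a dense forward orbit in $\Sigma\times\Sigma$.

\subsection{Rational polygons}\label{ss-rat}
Suppose that $P$ is rational, and let $N_P$ be the least positive integer such that all the angles of $P$ lie in $(\pi/N_P)\Z$. The linear parts of the reflections in the sides generate a dihedral group $D$ of order $2N_P$, which contains the rotation by $2\pi/N_P$. For a direction $\xi$, let $\cR_\xi$ be the invariant set of points of $X$ whose velocity lies in $D\xi$. We use the classical minimality theorem (\cite{Ke,ZeKa}; see also \cite[Section 1]{MaTa}).
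\begin{enumerate}[(i)]\addtocounter{enumi}{3}
\item For all but countably many $\xi$, every infinite forward orbit in $\cR_\xi$ is dense in $\cR_\xi$.
\end{enumerate}

Remark: (iv) does not extend to even powers of $f$. If $\xi$ has trivial stabilizer, each point of $\cR_\xi$ has velocity $g\xi$ for a unique $g\in D$, and $\det g$ is a locally constant function that changes sign at each collision. So $f^2$ is not transitive on $\cR_\xi$, and Corollary 3(v) in the arXiv version of \cite{BoTr} does not hold as stated. Nothing below depends on it.

\subsection{Spaces of polygons}
We label the corners cyclically and regard the $k$-gons as an open subset of $\R^{2k}$. One may also normalize polygons by similarities, as in the other two topologies of \cite{BoTr}. Each of these spaces is a Baire space in which the corners vary continuously, and the proof works in all of them. By rescaling each side to length one, we identify all the phase spaces with
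$$X=\{1,\dots,k\}\times(0,1)\times(-\pi/2,\pi/2).$$

\section{Proof of Theorem \ref{t1}}\label{s3}

We prove the following statement, which is Theorem 4 of \cite{BoTr}.

\begin{theorem}\label{t2}
Let $Z$ be a set of $k$-gons which is a Baire space. Assume that, for every $n$, the rational polygons $P\in Z$ with $N_P\ge n$ are dense in $Z$. Then the billiard map and the billiard shift are topologically weakly mixing for all $P$ in a dense $G_\delta$ subset of $Z$.
\end{theorem}

The space of all $k$-gons satisfies the assumption: a small perturbation makes the directions of all sides rational multiples of $\pi$, with a large denominator in one of the angles. So Theorem \ref{t1} is a special case.

\subsection{Chains}
For $x,y\in X$ and $n\in\Z$, write $x\link{n}y$ if $(x,y)$ lies in the closure of the graph of $f^n$. This is equivalent to $y\link{-n}x$. A \emph{chain} from $y_0$ to $y_r$ is a sequence
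$$y_0\link{n_1}y_1\link{n_2}\cdots\link{n_r}y_r$$
in which every $y_i$ has a dense orbit. Its \emph{length} is $n_1+\dots+n_r$. Chains can be concatenated, and reversing a chain changes the sign of its length.

\begin{lemma}\label{l-chain}
Suppose that every non-empty open subset of $X$ contains both ends of a chain of length $1$. Then the billiard map and the billiard shift are topologically weakly mixing.
\end{lemma}

\begin{proof}
Put $F=f\times f$, fix a non-empty open set $U\subset X\times X$, and let $O=\bigcup_{n\in\Z}F^nU$. This set is open, and $F^nO\subset O$ for all $n\in\Z$. Let $O_x=\{w:(x,w)\in O\}$. We claim that, for a chain of length $n$ from $x$ to $y$ and an open set $W$,
\begin{equation}\label{e-slice}
O_x\cap W\ne\emptyset\quad\Longrightarrow\quad O_y\cap f^nW\ne\emptyset .
\end{equation}
By induction it suffices to treat one link $x\link{n}y$. After shrinking $W$, we have $V\times W\subset O$ for some open $V\ni x$. Then $f^nV\times f^nW\subset O$, and $y$ lies in the closure of $f^nV$. We now use twice that the orbit of $y$ is dense. First choose $a$ with $f^ay\in f^nW$. The open set $f^{-a}f^nW$ contains $y$, so it meets $f^nV$. Then choose $b$ such that $f^by$ lies in both of these sets. We get
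$$F^b(y,f^ay)=(f^by,f^af^by)\in f^nV\times f^nW\subset O .$$
Hence $(y,f^ay)\in O$, which proves \eqref{e-slice}.

Suppose that $O$ meets a product $V\times W$ of open sets. Shrink it so that $V\times W\subset O$, and apply \eqref{e-slice} to a chain of length $1$ or $-1$ with both ends in $V$. This shows that $O$ meets $V\times fW$ and $V\times f^{-1}W$. By iteration,
\begin{equation}\label{e-slide}
O\cap(V\times W)\ne\emptyset\quad\Longrightarrow\quad O\cap(V\times f^jW)\ne\emptyset\ \text{ for all } j\in\Z .
\end{equation}
Let $A,B\subset X$ be open and non-empty. Since $f$ has a dense orbit, some iterate of a product contained in $O$ meets $A\times X$. Thus $O$ contains a non-empty open product $V\times W$ with $V\subset A$. For the same reason $W\cap f^{-j}B\ne\emptyset$ for some $j$. Applying \eqref{e-slide} to $V\times(W\cap f^{-j}B)$, we see that $O$ meets $A\times B$. So $O$ is dense.

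The rest is routine. By (ii) and Poincar\'e recurrence for $F$, almost every point of $O$ visits $U$ at some positive time. So the open set $\bigcup_{n\ge1}F^{-n}U$ is dense. Let $U$ run through a countable basis. By (i) and Baire's theorem, some point of $X'\times X'$ has a dense forward orbit under $F$. The map $c\times c$ is continuous and has dense image in $\Sigma\times\Sigma$, so it takes this orbit to a dense forward orbit of $\sigma\times\sigma$.
\end{proof}

\subsection{Winding around a corner}
Fix a corner $v$ with angle $\alpha$, and one of the two sides at $v$. For $t\in\R\setminus\alpha\Z$, the \emph{ray} $t$ is the trajectory that leaves $v$ at the angle $\operatorname{dist}(t,2\alpha\Z)\in(0,\alpha)$ from this side. Let $u(t)\in X$ be its first collision, provided that this is not at a corner. The map $u$ is continuous on an open subset of $\R$, and
$$u(-t)=u(t)=u(t+2\alpha).$$
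The point $\bar u(t)=Iu(t)$ is aimed straight at $v$. Put $h(t)=\lfloor t/\alpha\rfloor$. If $|t-s|=\pi$ and both $u(s)$ and $u(t)$ are defined, then
\begin{equation}\label{e-pass}
\bar u(s)\link{n}u(t),\qquad\text{where } n=|h(t)-h(s)|+1 .
\end{equation}
To see this, unfold the corner. Near $v$ the polygon is a sector of a small disc. In polar coordinates, the map $(\rho,\tau)\mapsto(\rho,\operatorname{dist}(\tau,2\alpha\Z))$ folds the universal cover of the punctured disc onto this sector. It takes straight segments to billiard trajectories, with one collision each time $\tau$ crosses $\alpha\Z$. Consider the line at distance $\delta>0$ from the centre along which $\tau$ runs monotonically from $s$ to $t$. For small $\delta$, its part inside the disc gives exactly $|h(t)-h(s)|$ collisions. As $\delta\to0$, the collision just before these tends to $\bar u(s)$, and the one just after them tends to $u(t)$. This proves \eqref{e-pass}, for $\alpha>\pi$ as well as for $\alpha\le\pi$.

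For an open set $V\subset X$, consider the open $2\alpha$-periodic set
$$T_V=\{t\in\R: f^ju(t)\in V\text{ for some }j\ge0\}.$$
We call the corner \emph{sweeping} if $T_V$ is dense in $\R$ for every non-empty open $V$.

\begin{lemma}\label{l-corner}
Suppose that $P$ has a sweeping corner whose angle $\alpha$ is an irrational multiple of $\pi$. Then every non-empty open set $V\subset X$ contains both ends of a chain of length $1$.
\end{lemma}

\begin{proof}
Intersecting the sets $T_U$ over a countable basis of $X$ gives a dense $G_\delta$ set $T\subset\R$. For $t\in T$ the orbit of $u(t)$ is dense, and by (iii) so is that of $\bar u(t)$.

The positive multiples of $2\pi$ are dense modulo $2\alpha$. Hence there are $m\ge1$ and $j\ge0$ with $f^ju(2m\pi)\in V$. Choose $\e\in(0,\alpha)$ such that
\begin{enumerate}[(a)]
\item both points $f^ju(2m\pi\pm\e)$ lie in $V$;
\item $h(i\pi+\e)=h(i\pi-\e)$ for $1\le i\le 2m$;
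\item $i\pi\pm\e\in T$ for $0\le i\le 2m$.
\end{enumerate}
This is possible: (a) holds for all small $\e$ by continuity, (b) holds for all small $\e$ because $i\pi\notin\alpha\Z$, and (c) holds for a dense $G_\delta$ set of $\e$.

Let $t=\e$ or $t=-\e$. By (c) and \eqref{e-pass}, the points
$$u(t),\ \bar u(t+\pi),\ u(t+2\pi),\ \bar u(t+3\pi),\ \dots,\ u(t+2m\pi)$$
form a chain. The links from a point $u$ to a point $\bar u$ are those of \eqref{e-pass} reversed, so they count negatively. The length of the chain is therefore
$$L(t)=\sum_{i=0}^{m-1}\Big(h\big(t+2i\pi\big)-2h\big(t+(2i+1)\pi\big)+h\big(t+(2i+2)\pi\big)\Big).$$
By (b), every term except the initial $h(t)$ has the same value at $t=\e$ and at $t=-\e$. Thus
$$L(\e)-L(-\e)=h(\e)-h(-\e)=1 .$$
The two chains start at the same point, because $u(-\e)=u(\e)$. Extend each of them by the link $u(t+2m\pi)\link{j}f^ju(t+2m\pi)$, so that both end in $V$ by (a). Following the chain for $-\e$ backwards and then the chain for $\e$ forwards gives a chain of length $1$ with both ends in $V$.
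\end{proof}

\subsection{Approximation}

\begin{proof}[Proof of Theorem \ref{t2}]
By Lemmas \ref{l-chain} and \ref{l-corner}, it suffices to find a dense $G_\delta$ subset of $Z$ whose members have an irrational angle and have only sweeping corners. Let $\alpha_i$ denote the angle at the $i$th corner. We define two countable families of subsets of $Z$.

For an integer $n\ge1$, let $H_n$ be the set of $P\in Z$ that have an angle outside $(\pi/n)\Z$. It is open, and it contains every rational $P\in Z$ with $N_P>n$.

Next let $1\le i\le k$, let $J\subset(0,1)$ be an open interval with rational endpoints, and let $V$ belong to a fixed countable basis of $X$ consisting of open rectangles. Let $G(i,J,V)$ be the set of $P\in Z$ for which the set $T_V$ of the $i$th corner meets $\alpha_iJ$. It is open, since a finite piece of a ray that meets no further corner varies continuously with $P$.

Suppose that $P\in Z$ is rational and that $2\pi/N_P$ is less than the length of the interval of angles of $V$. Then $V$ meets every $\cR_\xi$. Only countably many rays end at a corner, since such a ray is determined by its last corner and the finite sequence of sides that it visits. So there is $t\in\alpha_iJ$ such that the ray $t$ is infinite and (iv) applies to its direction $\xi$. The forward orbit of $u(t)$ is dense in $\cR_\xi$, so it visits $V$. Hence $P\in G(i,J,V)$.

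By the assumption on $Z$, all the open sets $H_n$ and $G(i,J,V)$ are therefore dense. Their intersection is a dense $G_\delta$ subset of $Z$. A polygon in all the $H_n$ has an irrational angle, and a polygon in all the $G(i,J,V)$ has only sweeping corners.
\end{proof}

Remark: the proof applies unchanged to polygons with holes, provided that the typical member of $Z$ has an irrational angle at some corner. This is the case for the space of all polygons with given numbers of sides and holes.

\section{Open problems}\label{s4}

Lemmas \ref{l-chain} and \ref{l-corner} apply to an individual polygon. Is every corner with an irrational angle sweeping? If so, the billiard map of every irrational polygon is topologically weakly mixing.

The argument gives no bound on the time needed to bring one open subset of $X\times X$ to another. Is the billiard map of some polygon topologically mixing?

\end{document}
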